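\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\cI{\mathcal I} \def\cJ{\mathcal J} \def\cL{\mathcal L}
\def\cN{\mathcal N} \def\cP{\mathcal P}
\def\fm{\mathfrak m} \def\fM{\mathfrak M} \def\fS{\mathfrak S}
\def\R{\mathbb R} \def\N{\mathbb N}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\fl#1{\lfloor#1\rfloor}

\begin{document}

\title{Waring-Goldbach Problem with Piatetski-Shapiro Primes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in a wider range of the exponent $c$, of the asymptotic formula of Akbal and G\"ulo\u{g}lu for sums of $k$th powers of Piatetski-Shapiro primes. A single derivative test treats every $k\ge3$.
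\end{abstract}

\section{Introduction}

Let $k\ge3$ be an integer. For a prime $p$ with $p^\theta\,\|\,k$, set $\gamma=\theta+2$ if $p=2$ and $\theta>0$, and $\gamma=\theta+1$ otherwise, and let $K(k)=\prod_{(p-1)\mid k}p^\gamma$. For $c>1$, let $\cP_c$ be the set of primes of the form $\fl{m^c}$ with $m\in\N$, first studied by Piatetski-Shapiro \cite{PS}. We are concerned with the number $R_{s,k}^{(c)}(\cN)$ of solutions of
\begin{equation}\label{rep}
\cN=p_1^k+\dots+p_s^k,\qquad p_1,\dots,p_s\in\cP_c,
\end{equation}
the case of interest being $\cN\equiv s\pmod{K(k)}$.

\begin{theorem}\label{main}
Let $t$ be a positive integer for which there is an $\eta\ge0$ with
\begin{equation}\label{moment}
\int_0^1\Big|\sum_{1\le n\le X}e^{2\pi i\alpha n^k}\Big|^{2t}d\alpha\ll X^{2t-k}\log^\eta X\qquad(X>2).
\end{equation}
Let $s>2t$ be an integer, and fix $c$ with
\begin{equation}\label{range}
1<c<1+\frac{s-2t}{(\nu_0-1)s+2t},
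\end{equation}
where
\begin{equation}\label{nu0}
\nu_0=1+\frac{3(k+1)J}{k-1},\qquad J=\min\{2^{k-1},\,2k(k-1)\}.
\end{equation}
Then, as $\cN\to\infty$,
\[
R_{s,k}^{(c)}(\cN)=\bigg(\frac{\Gamma(1+1/(ck))^s}{\Gamma(s/(ck))}\,\fS(\cN)+o(1)\bigg)\frac{\cN^{s/(ck)-1}}{(\log\cN^{1/k})^s},
\]
with $\fS(\cN)$ the Waring-Goldbach singular series \eqref{series}.
\end{theorem}

In particular, \eqref{rep} is soluble for large $\cN$ whenever $\fS(\cN)\gg1$; see \cite[Chapter 8]{Hua} for this lower bound when $\cN\equiv s\pmod{K(k)}$.

Theorem \ref{main} contains the theorem of Akbal and G\"ulo\u{g}lu \cite[Theorem 1.1]{AG}, as we check in Remark \ref{compare}. Their proof rests on a comparison, going back to Balog and Friedlander \cite{BF} for $k=1$, between an exponential sum over $\cP_c$ and a weighted sum over all primes. They prove it three times: by van der Corput's method for $k=3$, by Heath-Brown's derivative test \cite{HB} for $4\le k\le11$, and by a lemma of their own for $k\ge12$. Each case has its own bilinear estimate and optimization. Their comparison is still the one used in the recent work of T\'afula \cite{Taf}. Shao and Sun \cite{SS} obtain a comparison in every degree, and even for nilsequences, by means of Gowers norms, but they require $1-1/c<(4000k2^k)^{-1}$.

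We keep the standard reductions used in \cite{AG}, namely Vaaler's approximation and Vaughan's identity, and replace the three estimates by Lemma \ref{test}. To prove it, we cut a sum into blocks on which the phase is essentially a polynomial of degree $k$. The leading coefficient drifts steadily from block to block, so it is seldom close to a fraction with small denominator, and hence few blocks give a large sum. The resulting bound is strong enough that Cauchy's inequality alone handles the bilinear sums. We then use the comparison on the whole unit interval, so nothing about Piatetski-Shapiro primes in arithmetic progressions is needed.

Approximating a phase by polynomials on blocks is a classical idea of Weyl. It also underlies \cite[Lemma 2.9]{AG}, which exploits the size of the coefficient of degree $k+1$, and the spacing of Taylor coefficients is central to Vinogradov's method as used in \cite{HB}. Our input on polynomial Weyl sums is Baker's form of Weyl's inequality (Lemma \ref{baker}), which for $k\ge8$ depends, as does \cite{AG}, on Vinogradov's mean value theorem \cite{BDG}. Our count of large blocks is a discrete relative of the level set estimates of Baker, Chen and Shparlinski \cite{BCS}.

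\begin{remark}\label{compare}
For $k=3$ we have $\nu_0=25$, so the denominator in \eqref{range} is $24s+2t$. The corresponding denominator in \cite{AG} is the larger number $\frac13\max\{77s+158t,\,75s+164t\}$. For $k\ge4$ it is $(\nu-1)s+2t\nu$, where
\[
\nu=k(k+1)^2\quad(k\le11),\qquad
\nu=\frac{2\ell(\ell^2-1)}{\ell-k},\quad\ell=\fl{3k/2}\quad(k\ge12).
\]
So it suffices to see that $\nu_0\le\nu$. The first values are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|}
\hline
k&4&5&6&7&8\\ \hline
\nu_0&41&73&135.4&257&433\\ \hline
\nu&100&180&294&448&648\\ \hline
\end{array}
\]
and in general $\nu_0\le6k(k+1)+1$. This is less than $k(k+1)^2$ for $k\ge6$, while for $k\ge12$ the inequality $\ell-k\le\ell/3$ gives $\nu\ge6(\ell^2-1)\ge6k(k+2)$.

In the arXiv version of \cite{AG}, Theorem 1.1 is printed with $\log^s\cN$ in place of $(\log\cN^{1/k})^s$. The missing factor $k^s$ is a misprint: Lemma 3.1 there gives the main term stated above.
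\end{remark}

\section{Preliminaries and Notation}

\subsection{Notation}

The letter $p$ is reserved for primes. We write $e(x)=e^{2\pi ix}$ and $\psi(x)=x-\fl x-1/2$, and $\|x\|$ for the distance from $x$ to the nearest integer. The norm of $L^r[0,1]$ is $\|\cdot\|_r$. Implied constants may depend on $c,k,s,t,\eta$ and on an arbitrarily small $\eps>0$, but never on $\alpha$ or $h$. Set
\[
\delta=1/c,\qquad\sigma=1/\nu_0,\qquad D=(k+1)J,\qquad X=\cN^{1/k},\qquad\cL=\log X,
\]
\[
S(\alpha)=\sum_{p\le X,\ p\in\cP_c}e(\alpha p^k),\qquad
T(\alpha)=\sum_{p\le X}\delta p^{\delta-1}e(\alpha p^k).
\]
Condition \eqref{range}, which we assume throughout, is equivalent to
\begin{equation}\label{range2}
0<s(1-\delta)<(s-2t)\sigma.
\end{equation}
In particular, $1-\sigma<\delta<1$. By \eqref{nu0} we have $3D\sigma=(k-1)(1-\sigma)$ and $3J\ge2k(k-1)$. As $k\ge3$, it follows that
\begin{equation}\label{sigma}
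J>k,\qquad(3D+2)\sigma\le k-1,\qquad2k(k+1)\sigma\le1-\sigma.
\end{equation}

\subsection{Preliminaries}

\subsubsection{Results related to Piatetski-Shapiro sequences}

A positive integer $n$ equals $\fl{m^c}$ exactly when $n^\delta\le m<(n+1)^\delta$. Such integers therefore have the indicator function
\begin{equation}\label{indicator}
\fl{-n^\delta}-\fl{-(n+1)^\delta}
=\delta n^{\delta-1}+\psi(-(n+1)^\delta)-\psi(-n^\delta)+O(n^{\delta-2}).
\end{equation}

\begin{lemma}[Vaaler; see {\cite[Appendix]{GK}}]\label{vaaler}
For each integer $H\ge1$ there are coefficients $a_h\ll1/|h|$ and $b_h\ll1/H$ with
\[
\Big|\psi(x)-\sum_{1\le|h|\le H}a_he(hx)\Big|\le\sum_{|h|\le H}b_he(hx)\qquad(x\in\R).
\]
\end{lemma}

\subsubsection{Definitions related to the Waring-Goldbach problem}

With a star denoting summation over reduced residues, let
\begin{equation}\label{series}
\begin{gathered}
G(a,q)=\frac1{\varphi(q)}\sideset{}{^*}\sum_{b\bmod q}e(ab^k/q),\qquad
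S_\cN(q)=\sideset{}{^*}\sum_{a\bmod q}G(a,q)^se(-a\cN/q),\\
\fS(\cN)=\sum_{q\ge1}S_\cN(q).
\end{gathered}
\end{equation}
For $(a,q)=1$ one has $G(a,q)\ll q^{-1/2+\eps}$ by \cite[Lemma 8.5]{Hua}. Hence, for $s\ge5$, the series converges uniformly in $\cN$, and $\fS(\cN)\ll1$.

\begin{definition}[Major and Minor Arcs]
Fix $\kappa>0$ and let $\cN$ be large. We denote by $\fM$ the union of the disjoint intervals
\[
|\alpha-a/q|\le\cL^\kappa/\cN\qquad(1\le a\le q\le\cL^\kappa,\ (a,q)=1),
\]
and by $\fm$ its complement in $(\cL^\kappa/\cN,\,1+\cL^\kappa/\cN]$.
\end{definition}

\subsection{Standard Lemmas}

The first lemma combines \cite[Theorem 3]{Ba82} and \cite[Theorem 4]{Ba16}; the combined statement is recorded in \cite[Lemma 2.6]{BCS}. We need its conclusion only for the leading coefficient.

\begin{lemma}[Baker]\label{baker}
Let $\eps>0$, let $Z$ be large in terms of $k$ and $\eps$, and let $P(y)=\beta y^k+\cdots$ be a real polynomial of degree at most $k$. If
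\[
\Big|\sum_{1\le y\le Z}e(P(y))\Big|\ge W>Z^{1-1/J+\eps},
\]
then some positive integer $q\le Z^\eps(Z/W)^k$ satisfies $\|q\beta\|\le Z^\eps W^{-k}$.
\end{lemma}

\begin{lemma}[Vaughan's identity; see {\cite[Proposition 13.4]{IK}}]\label{vaughan}
Given $u,v\ge1$, there are coefficients $c_m,c_m'\ll m^\eps$, with constants independent of $u$ and $v$, such that for all integers $r>v$,
\[
\Lambda(r)=\sum_{\substack{mn=r\\m\le u}}\mu(m)\log n
+\sum_{\substack{mn=r\\m\le uv}}c_m
+\sum_{\substack{mn=r\\m>u,\ n>v}}c_m'\Lambda(n).
\]
\end{lemma}

\begin{lemma}\label{primes}
Let $A>0$, $x\ge2$ and $(a,q)=1$. The following hold with constants depending only on $A$ and $k$.
\begin{itemize}
\item[\rm(i)] {\rm(Siegel-Walfisz; see \cite[Corollary 5.29]{IK})} The number of primes $p\le x$ with $p\equiv a\pmod q$ is $\varphi(q)^{-1}\int_2^xdy/\log y+O(x(\log x)^{-A})$.
\item[\rm(ii)] {\rm(\cite[Theorem 10]{Hua})} There is a $B=B(A,k)>0$ such that
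\[
\sum_{p\le x}e(ap^k/q)\ll x(\log x)^{-A}
\quad\text{if}\quad(\log x)^B<q\le x^k(\log x)^{-B}.
\]
\end{itemize}
\end{lemma}

\subsection{Exponential sum estimates}

The next lemma is the key step. Its hypothesis is unaffected by adding $\alpha x^k$ to $f$, which is why all our estimates are uniform in $\alpha$.

\begin{lemma}\label{test}
Let $M\ge1$ and $\lambda>0$, and let $I$ be an interval of length at most $M$. If $f\in C^{k+1}(I)$ is real and $|f^{(k+1)}|\asymp\lambda$ on $I$, then
\[
\sum_{n\in I}e(f(n))\ll M^{1+\eps}\Big(\lambda^{1/D}+(\lambda M^{k+1})^{-\frac1{k(k+1)}}\Big).
\]
The implied constant may depend on those in the hypothesis.
\end{lemma}

\begin{proof}
Put $Y=\fl{\lambda^{-1/(k+1)}}$. The bound is trivial if $Y\ll1$ or $Y>M$, so suppose that $Y$ is large and $Y\le M$. Apart from at most $Y$ terms, the sum splits into $R\le M/Y$ consecutive blocks $n_r<n\le n_r+Y$, with integers $n_r\in I$. Let $P_r(y)$ be the Taylor polynomial of order $k$ of $f(n_r+y)$ at $y=0$. On $[0,Y]$ the derivative of $f(n_r+y)-P_r(y)$ is $O(\lambda Y^k)=O(1/Y)$. By partial summation, the $r$th block contributes $O(W_r)$, where
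\[
W_r=\max_{Z\le Y}\Big|\sum_{1\le y\le Z}e(P_r(y))\Big|.
\]
The coefficient of $y^k$ in $P_r$ is $\beta_r=f^{(k)}(n_r)/k!$. Since $f^{(k+1)}$ has constant sign, the sequence $\beta_r$ is monotonic, and
\begin{equation}\label{drift}
|\beta_{r+1}-\beta_r|\asymp\lambda Y\asymp Y^{-k}.
\end{equation}

Let $1\le U<Y^{1/J-\eps}$ and $Q=Y^\eps U^k$; then $Q\le Y$ because $J>k$. Suppose that $W_r>Y/U$. The maximum is attained at some $Z$ with $Y/U<Z\le Y$, so Lemma \ref{baker} applies with $W=Y/U$ and gives
\[
\|q\beta_r\|\le QY^{-k}\qquad\text{for some }q\le Q.
\]
Fix $q$. By \eqref{drift}, only $O(1+qRY^{-k})$ integers lie within $QY^{-k}$ of one of the numbers $q\beta_r$, and each does so for $O(Q/q)$ values of $r$. As $Q^2Y^{-k}\le1/Y$, we obtain
\[
\#\{r:W_r>Y/U\}\ll\sum_{q\le Q}(1+qRY^{-k})\frac Qq\ll Y^{2\eps}U^k+R/Y.
\]
This count is also at most $R$, and $\min\{R,U^k\}\le UR^{1-1/k}$. Hence the $W_r$ lying in $(Y/U,2Y/U]$ have sum $O(Y^{1+2\eps}R^{1-1/k}+R)$. We add these bounds over the powers of two $U<Y^{1/J-\eps}$. All remaining $W_r$ are $O(Y^{1-1/J+\eps})$, so
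\[
\sum_{n\in I}e(f(n))\ll Y+Y^{3\eps}\big(RY^{1-1/J}+YR^{1-1/k}\big)
\ll M^{1+3\eps}\big(Y^{-1/J}+(Y/M)^{1/k}\big).
\]
Since $Y\asymp\lambda^{-1/(k+1)}$ and $\eps$ is arbitrary, this is the stated bound.
\end{proof}

In the next lemma we keep the shift $j$ inside the phase, as in \cite{KP}.

\begin{lemma}\label{twist}
Let $1\le N<N'\le2N$, and let $g(x)=\alpha x^k+h(x+j)^\delta$, where $\alpha\in\R$, $j\in\{0,1\}$ and $1\le|h|\le N^\sigma$. Then
\[
\sum_{N<p\le N'}e(g(p))\ll N^{1-\sigma+\eps}.
\]
\end{lemma}

\begin{proof}
We may take $N$ large. Higher prime powers are negligible, so by partial summation it suffices to prove the same bound for $\sum_{N<r\le N'}\Lambda(r)e(g(r))$.

Put $F=|h|N^\delta$, so that $N^{1-\sigma}\le F\le N^{1+\sigma}$, and define $\xi$ by
\[
(k+1)\xi=1+\sigma+D\sigma.
\]
By \eqref{sigma} we have $(k+1)(1-\xi)\ge1+\sigma+2D\sigma$ and $4\sigma\le J\sigma<\xi<1/2$. These relations and the last inequality in \eqref{sigma} give
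\begin{equation}\label{savings}
F^{-\frac1{k(k+1)}}\le N^{-2\sigma},\qquad
(FM^{-k-1})^{1/D}\ll
\begin{cases}
N^{-\sigma}&\text{if }M\gg N^\xi,\\
N^{-2\sigma}&\text{if }M\gg N^{1-\xi}.
\end{cases}
\end{equation}
With $C=\delta(\delta-1)\cdots(\delta-k)\ne0$, we also have
\begin{align}
\partial_x^{k+1}g(xy)&=Chy^{k+1}(xy+j)^{\delta-k-1},\label{d1}\\
\partial_y\partial_x^{k+1}g(xy)&=Chy^k(xy+j)^{\delta-k-2}\big(\delta xy+(k+1)j\big).\label{d2}
\end{align}
Apply Lemma \ref{vaughan} with $u=N^{1-\xi}$ and $v=N^{\xi/2}$.

\smallskip
\emph{Terms with $m\le u$.} Fix $m$ and put $M=N/m\ge N^\xi$. By \eqref{d1}, Lemma \ref{test} applies to $f(x)=g(mx)$, with $\lambda=FM^{-k-1}$, on any interval $I\subseteq(M,2M]$. By \eqref{savings} it gives
\[
\sum_{n\in I}e(g(mn))\ll N^{1-\sigma+\eps}/m.
\]
Removing the factor $\log n$ by partial summation where it occurs, and summing over $m$, we get an acceptable contribution.

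\smallskip
\emph{Terms with $m>u$.} Since $N/(uv)=v$, all these terms have $v<n<2N^\xi$. After splitting the range of $n$ dyadically, it is enough to bound
\[
\Sigma=\sum_{Z<n\le2Z}\ \sum_{N<mn\le N'}a_mb_ne(g(mn)),
\]
where $|a_m|,|b_n|\le1$ and $N^{\xi/2}\le Z\le2N^\xi$. Put $M=N/Z\gg N^{1-\xi}$. Cauchy's inequality gives
\[
|\Sigma|^2\ll M\sum_{Z<n,n'\le2Z}\Big|\sum_{m\in I(n,n')}e\big(g(mn)-g(mn')\big)\Big|,
\]
where $I(n,n')=\{x:N<xn,xn'\le N'\}$ is an interval of length at most $M$. If $n\ne n'$, then \eqref{d2} and the mean value theorem show that Lemma \ref{test} applies to the inner sum with $\lambda=FM^{-k-1}|n-n'|/Z$. By \eqref{savings}, that sum is
\[
\ll M^{1+\eps}N^{-2\sigma}\big(Z/|n-n'|\big)^{\frac1{k(k+1)}}.
\]
The last factor sums to $O(Z^2)$ over the pairs $n\ne n'$. Including the pairs $n=n'$, we find that $|\Sigma|^2\ll N^2/Z+N^{2-2\sigma+\eps}$. This suffices, since $Z\ge N^{\xi/2}\ge N^{2\sigma}$.
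\end{proof}

\begin{lemma}\label{ST}
Uniformly for $\alpha\in\R$, we have $S(\alpha)-T(\alpha)\ll X^{1-\sigma+\eps}$.
\end{lemma}

\begin{proof}
Let $1\le N<N'\le2N$ and $j\in\{0,1\}$, and take $H=\fl{N^\sigma}$ in Lemma \ref{vaaler}. We apply Lemma \ref{twist} to the terms involving $a_h$, and the same lemma with $\alpha=0$ to those involving $b_h$, $h\ne0$. This gives
\[
\sum_{N<p\le N'}e(\alpha p^k)\psi(-(p+j)^\delta)
\ll\frac NH+N^{1-\sigma+\eps}\sum_{1\le h\le H}\frac1h\ll N^{1-\sigma+2\eps}.
\]
Now sum over dyadic intervals and use \eqref{indicator}, whose error term contributes $O(1)$ in total.
\end{proof}

\section{Proof of Theorem \ref{main}}

By orthogonality,
\[
R_{s,k}^{(c)}(\cN)=\int_0^1S(\alpha)^se(-\alpha\cN)\,d\alpha.
\]
We first evaluate this integral with $T$ in place of $S$, by the classical method of \cite{Hua}, and then show that the replacement is harmless.

The diagonal solutions show that the integral in \eqref{moment} is at least $\fl X^t$. Thus $t\ge k$ and $s>2k\ge6$. By orthogonality, that integral does not increase when coefficients $|a_n|\le1$ are inserted, so
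\begin{equation}\label{weighted}
\Big\|\sum_{n\le Y}a_ne(\alpha n^k)\Big\|_{2t}\ll Y^{1-k/(2t)}\cL^{\eta/(2t)}\qquad(1\le Y\le X).
\end{equation}
The part of $T$ with $Y/2<p\le Y$ therefore has norm $O(Y^{\delta-k/(2t)}\cL^{\eta/(2t)})$. Since $\delta>1/2\ge k/(2t)$, summing over $Y=X,X/2,\dots$ gives
\begin{equation}\label{Tmoment}
\|T\|_{2t}^{2t}\ll X^{2t\delta-k}\cL^\eta.
\end{equation}

\begin{lemma}[Major Arcs]\label{major}
For every fixed $\kappa>0$,
\[
\int_{\fM}T(\alpha)^se(-\alpha\cN)\,d\alpha
=\bigg(\frac{\Gamma(1+\delta/k)^s}{\Gamma(s\delta/k)}\fS(\cN)+o(1)\bigg)\frac{X^{s\delta-k}}{\cL^s}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=a/q+z/\cN$ with $(a,q)=1$ and $q,|z|\le\cL^\kappa$. Split $T(\alpha)$ into residue classes modulo $q$, apply Lemma \ref{primes}(i) with partial summation, and substitute $y=x^k/\cN$ in the resulting integral over $2\le x\le X$. For every $A>0$ we obtain
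\[
T(\alpha)=G(a,q)X^\delta\cL^{-1}\cJ(z)+O_{A,\kappa}(X^\delta\cL^{-A}),
\]
where
\[
\cJ(z)=\int_{2^k/\cN}^1w(y)\frac{\cL}{\log(Xy^{1/k})}\,e(zy)\,dy,\qquad
w(y)=\frac\delta k\,y^{\delta/k-1}\mathbf 1_{(0,1]}(y).
\]
Since $T(\alpha)\ll X^\delta$ and $\fM$ has measure $O(\cL^{3\kappa}/\cN)$, the integral in the lemma equals
\[
\frac{X^{s\delta-k}}{\cL^s}\bigg(\sum_{q\le\cL^\kappa}S_\cN(q)\int_{|z|\le\cL^\kappa}\cJ(z)^se(-z)\,dz+o(1)\bigg).
\]
The sum over $q$ is $\fS(\cN)+o(1)$.

The factor $\cL/\log(Xy^{1/k})$ tends to $1$ for fixed $y$, and is at most $1+\log(1/y)$ in the range of integration. So the amplitude in $\cJ$ is $O(y^{1/(2k)-1})$, and it is positive and decreasing. Estimating trivially for $y\le1/|z|$ and integrating by parts elsewhere, we get $\cJ(z)\ll(1+|z|)^{-1/(2k)}$, uniformly in $\cN$. As $s>2k$, dominated convergence shows first that $\cJ(z)\to\cI(z)=\int_0^1w(y)e(zy)\,dy$, and then that the integral over $z$ tends to $\int_\R\cI(z)^se(-z)\,dz$.

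By Fourier inversion, the continuous function $y\mapsto\int_\R\cI(z)^se(-zy)\,dz$ agrees almost everywhere with the $s$-fold convolution of $w$. By the beta integral, on $(0,1]$ this convolution is $y^{s\delta/k-1}\Gamma(1+\delta/k)^s/\Gamma(s\delta/k)$. Letting $y\to1^-$ finishes the proof.
\end{proof}

\begin{lemma}[Minor Arcs]\label{minor}
For a suitable fixed $\kappa$,
\[
\int_{\fm}|T(\alpha)|^sd\alpha\ll X^{s\delta-k}\cL^{-s-1}.
\]
\end{lemma}

\begin{proof}
Take $A=c(s+\eta+1)$ and $\kappa=B+kA$, with $B$ as in Lemma \ref{primes}(ii). Let $\alpha\in\fm$. Dirichlet's theorem gives $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le\cN\cL^{-\kappa}$ and $|\beta|\le\cL^\kappa/(q\cN)$. Here $q>\cL^\kappa$ by the definition of $\fm$, and so $|\beta|\le1/\cN$. By the choice of $\kappa$, Lemma \ref{primes}(ii) applies for all $x$ with $X\cL^{-A}\le x\le X$. In this range the derivative of $x^{\delta-1}e(\beta x^k)$ is $O(x^{\delta-2})$. Using partial summation there, and the trivial bound for $p\le X\cL^{-A}$, we get
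\[
T(\alpha)\ll X^\delta\cL^{-A}+(X\cL^{-A})^\delta\ll X^\delta\cL^{-s-\eta-1}.
\]
Apply this to $s-2t\ge1$ of the factors, and \eqref{Tmoment} to the others.
\end{proof}

It remains to pass from $T$ to $S$. The coefficients of $E=S-T$ lie in $[-1,1]$. Hence Lemma \ref{ST} and \eqref{weighted} give
\[
\|E\|_s^s\le\|E\|_\infty^{s-2t}\|E\|_{2t}^{2t}\ll X^{s-k-(s-2t)\sigma+\eps}.
\]
By \eqref{range2}, this means that $\|E\|_s\ll X^{\delta-k/s-\rho}$ for some $\rho>0$. Also $\|T\|_s\ll X^{\delta-k/s}\cL^{\eta/s}$, by \eqref{Tmoment} and the bound $T(\alpha)\ll X^\delta$. H\"older's inequality now yields
\[
\int_0^1|S(\alpha)^s-T(\alpha)^s|\,d\alpha
\ll\|E\|_s\big(\|T\|_s+\|E\|_s\big)^{s-1}\ll X^{s\delta-k-\rho}\cL^\eta.
\]
Together with Lemmas \ref{major} and \ref{minor}, this proves Theorem \ref{main}. \qed

\end{document}
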